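# Vertices in the maximal polytopes of STIT tessellations, and the area law of the typical Poisson polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thäle, Weiß and Nagel found the distribution of the number of vertices inside the typical I-segment of a spatial STIT tessellation. They left the case of I-polygons open, because the area distribution of the typical Poisson polygon was unknown. We determine that distribution in the isotropic case: its characteristic function is an absolutely convergent sum over the eigenvalues of an explicit ordinary differential operator. For maximal $k$-polytopes in $\mathbb R^d$, with any $k$, $d$ and directional distribution, we find the mean and the exact tail asymptotics of the number of internal vertices. In the isotropic case we also find its limit law as $d\to\infty$.

## 1. Background and results

Let $\Lambda$ be a locally finite, translation invariant measure on the hyperplanes of $\mathbb R^d$, whose normals span $\mathbb R^d$. Write $[B]$ for the set of hyperplanes meeting $B$. In the STIT process $(Y_t)$, each cell $z$ is independently divided by $h\in[z]$ at rate $\Lambda(dh)$. We call $z\cap h$ a *cut*.

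A *maximal $k$-polytope*, $1\le k\le d-1$, is a $k$-face of a cut. For $d=3$ these are the I-segments and I-polygons.

A new hyperplane almost surely contains no nonempty intersection of earlier ones. Hence cuts with a common point have linearly independent normals. A *vertex* is a point lying on $d$ cuts. For $d=3$ these are the T- and X-vertices of [1].

Let $N_{d,k}$ be the number of vertices in the relative interior of the typical maximal $k$-polytope of $Y_t$. By scaling, its law does not depend on $t$.

### Previous results

**Segments.** The main theorem of [1] gives $\mathbb P(N_{3,1}=n)$ as a double integral that does not depend on $\Lambda$. Nguyen and Thäle [2] and Nagel, Nguyen, Thäle and Weiß [3] extended it to a $(d-1)$-fold integral for $N_{d,1}$. Hug and Thäle [4] recently treated segments on the two-dimensional sphere.

**Dimensions $k\ge2$.** The paper [3] describes the structure induced on a maximal polytope, and mean values for $d=3$ are studied in [5]. I know of no earlier tail asymptotics or limit law for $N_{d,k}$.

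**The typical isotropic Poisson polygon.** The second and third moments of its area are due to Goudsmit and D. G. Kendall (see [6]). Kovalenko [7] gave bounds on the tail. Calka [8] expressed the distribution through integrals whose dimension grows with the number of sides. Kanel-Belov et al. [9] derived kinetic equations. In 2026, Ballani and Stoyan [10] noted that Calka's formulas do not give a usable distribution, and fitted approximations to simulations.

### New results

Let $Z$ be the typical $k$-face of the Poisson hyperplane tessellation with intensity measure $\Lambda$, and let $L$ be the linear subspace parallel to it. Given $L$, $Z$ is the typical cell of the Poisson tessellation of $L$ with the induced hyperplane measure $\Lambda_L$. Let $\gamma_L$ be the cell intensity of that tessellation, and put
$$X=\gamma_L\operatorname{vol}_k(Z),\qquad\text{so that}\quad \mathbb EX=1 .$$
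For isotropic $\Lambda$, the law of $X$ depends only on $k$.

**Theorem 1.** Let $1\le k\le d-1$.

(a) For every $\Lambda$,
$$\lim_{n\to\infty}n^{d/k}\,\mathbb P(N_{d,k}>n)=C_{d,k}:=\Big(\frac{d!}{(d-k)!}\Big)^{d/k}\,\mathbb EX^{d/k}\in(0,\infty).$$
In particular, for $p>0$, $\mathbb EN_{d,k}^p<\infty$ if and only if $p<d/k$.

(b) For every $\Lambda$,
$$\mathbb EN_{d,k}=k!\sum_{j=0}^k\frac{d}{d-k+j}\,b_j,\qquad\text{where}\quad \sum_{j\ge0}b_jx^j=\Big(\frac{-\log(1-x)}{x}\Big)^{d-k-1}.$$

(c) For isotropic $\Lambda$ and fixed $k$, $(2/d)^kN_{d,k}\to X$ in distribution as $d\to\infty$.

For polygons, (a) and (c) require the area law. For $a>0$, consider on $L^2(\mathbb R)$ the operator
$$H_a=-\frac12\frac{d^2}{dx^2}+\frac{x^2}{2}+\frac1{(x+ia)^2},$$
a bounded perturbation of the harmonic oscillator.

**Theorem 2.** The eigenvalues of $H_a$, counted with algebraic multiplicity, can be listed as $E_0(a),E_1(a),\dots$ with $E_n(a)=n+\frac12+O(n^{-5/4})$. Hence
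$$D(a)=\sum_{n=0}^\infty\big(1+e^{-2\pi iE_n(a)}\big)$$
converges absolutely. If $X$ is the area of the typical cell of an isotropic Poisson line tessellation, normalised to have mean one, then
$$\boxed{\ \mathbb Ee^{i\xi X}=1-\frac{\xi}{2\pi}\,D\Big(\frac1{\sqrt{\pi\xi}}\Big),\qquad \xi>0.\ }\tag{1}$$

**Corollary 3.** For isotropic $\Lambda$, the variables $4N_{d,2}/d^2$ converge in distribution to the law (1), and the typical I-polygon in $\mathbb R^3$ satisfies
$$\mathbb P(N_{3,2}>n)\sim\Big(\frac{9\sqrt3}{\pi}\int_0^\infty\operatorname{Re}D(a)\,da\Big)\,n^{-3/2}.$$
For axis-parallel cuts the constant is $6^{3/2}\cdot 9\pi/16$, which is strictly smaller. Thus, in contrast to I-segments, the law for I-polygons depends on $\Lambda$. Its mean is always $6$ and its variance is always infinite.

We also evaluate the multiple integrals of [1, 2, 3].

**Proposition 4.** For $d\ge3$, put
$$G_d(x)=\frac{d^{d+1}}{(d-3)!\,x^3}\int_0^{(x/d-1)_+}w^{d-3}(1+w)^2\,dw .$$
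Then
$$\mathbb P(N_{d,1}=n)=\int_1^\infty\frac{(y-1)^n}{y^{n+1}}\sum_{j=0}^{d-2}(-1)^j\binom{d-2}{j}G_d(y+d-1-j)\,dy .$$
This number is a rational linear combination of $1,\log2,\dots,\log d$.

For fixed $d$ and $k\ge2$, I do not obtain closed formulas for the individual probabilities $\mathbb P(N_{d,k}=n)$.

## 2. A representation and two estimates

We use the following known properties of STIT tessellations (see [1, 3]).

- Scaling: $tY_t\overset D=Y_1$.
- The section by a flat is a STIT tessellation driven by the induced measure.
- The cell intensity and the typical cell of $Y_t$ are those of the Poisson tessellation with intensity measure $t\Lambda$.
- $Y_t$ is mixing under translations [11].

Put $m=d-k$ and $r=m+1$. Take $r$ independent STIT processes in $L$, driven by $\Lambda_L$, and stop them at times $\tau=(\tau_1,\dots,\tau_r)$. For a polytope $B\subset L$, let $N(B;\tau)$ count the interior points of $B$ that lie on $k$ cuts of their superposition. This count is nondecreasing in each $\tau_i$.

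The first lemma reformulates a result of [3].

**Lemma 5.** Let $S$ have density $d\,s^{d-1}$ on $(0,1)$, and put $T=1/S-1$. Let $U_1,\dots,U_{m-1}$ be uniform on $(0,1)$. Take these variables and $(L,Z)$ independent, and take the $r$ processes independent of all of them given $L$. Then
$$N_{d,k}\overset D=N\big(Z;\,T+U_1,\dots,T+U_{m-1},\,T,\,T\big).$$

*Proof.* For a maximal $k$-polytope $p$ of $Y_1$, let $\operatorname{tr}(p)$ be the part of its relative interior covered by cuts other than the $m$ cuts containing $p$. The first proposition of [3, §3.2] states that, for measurable $f\ge0$,
$$\mathbb E\sum_pf(p,\operatorname{tr}(p))=2^{m-1}\!\!\int\limits_{0<s_1<\dots<s_m<1}\!\!\int\mathbb E\sum_{\substack{z\in Y_{s_m}\\ z\cap\bar h\neq\emptyset}}f\Big(z\cap\bar h,\ \operatorname{relint}(z\cap\bar h)\cap\bigcup_{i=1}^{r}\partial Y^{(i)}_{1-s_i}\Big)\Lambda^{m}(d\mathbf h)\,d\mathbf s .$$
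Here $\bar h=h_1\cap\dots\cap h_m$, $s_r=s_m$, the $Y^{(i)}$ are independent copies of $Y$, and $\partial$ denotes the union of the cuts.

The image of $\Lambda^m$ under intersection is a translation invariant measure on $k$-flats. Let $Q_0$ be its directional part. On a flat parallel to $L$, the sets $z\cap\bar h$ have intensity $s_m^k\gamma_L$, and their typical member is the typical $\Lambda_L$-Poisson cell dilated by $1/s_m$.

Under the Palm distribution, $L$ therefore has law proportional to $\gamma_LQ_0(dL)$, as it does for the typical Poisson $k$-face. Independently, $\mathbf s$ has density proportional to $s_m^k$. So $s_m\overset D=S$, and the ratios $s_i/s_m$, $i<m$, are independent uniform variables put in increasing order.

Dilating by $S$ turns the times $1-s_i$ into $(1-s_i)/S$, which are the stated times. Finally, an interior point of $p$ is a vertex exactly when $k$ pieces of the trace, lying in distinct hyperplanes of $\operatorname{aff}p$, pass through it. ∎

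Let $\chi_k(\tau)=\sum_{j_1+\dots+j_r=k}\tau_1^{j_1}\cdots\tau_r^{j_r}$.

**Lemma 6.** If $j_1+\dots+j_r=k$, the expected number of interior points of $B$ lying on $j_i$ cuts of the $i$th process for each $i$ is $k!\,\gamma_L\operatorname{vol}_k(B)\prod_i\tau_i^{j_i}$. Hence
$$\mathbb EN(B;\tau)=k!\,\gamma_L\operatorname{vol}_k(B)\,\chi_k(\tau).$$

*Proof.* Run the processes in $B$ one after another. For a multi-index $\mathbf j$ with $|\mathbf j|=n\le k$ and $f\ge 0$, define
$$\mu_{\mathbf j}(f)=\mathbb E\sum\int_{c_1\cap\dots\cap c_n\cap\operatorname{int}B}f(\operatorname{aff}c_1,\dots,\operatorname{aff}c_n,x)\,\mathcal H^{k-n}(dx).$$
The sum is over chronologically ordered tuples of cuts, with $j_i$ of them from process $i$. Also define
$$\nu_n(f)=\int\int_{h_1\cap\dots\cap h_n\cap\operatorname{int}B}f(\mathbf h,x)\,\mathcal H^{k-n}(dx)\,\Lambda_L^n(d\mathbf h).$$
We prove $\mu_{\mathbf j}=\prod_i\tau_i^{j_i}\,\nu_n$ by induction on $n$. The case $n=0$ is trivial.

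An interior point lying on exactly $l$ cuts of one process lies in exactly $l+1$ of its closed cells. Indeed, each cut through the point increases that number by one, and other cuts leave it unchanged.

Let $i$ be the last index with $j_i>0$, and consider time $u$ of process $i$. For almost every $h$, $\mathcal H^{k-n}$-almost every point of $c_1\cap\dots\cap c_{n-1}\cap h$ lies on no other existing cut. It therefore lies in $j_i$ cells of process $i$, each of which is cut by $h$ at rate $\Lambda_L(dh)$. The compensation formula and the induction hypothesis give
$$\mu_{\mathbf j}=\tau_1^{j_1}\cdots\tau_{i-1}^{j_{i-1}}\int_0^{\tau_i}j_iu^{j_i-1}\,du\ \nu_n ,$$
as claimed.

A Poisson hyperplane tessellation has equal vertex and cell intensities [12, §10.3]. So $\nu_k$ has total mass $k!\,\gamma_L\operatorname{vol}_k(B)$. ∎

**Lemma 7.** For each $p\ge1$ there is a constant $c_p$, independent of $L$ and $B$, such that
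$$\|N(B;\tau)\|_p\le c_p(1+R\operatorname{diam}B)^k\qquad\text{whenever }\max_i\tau_i\le R.$$
Moreover, $\operatorname{diam}Z$ has moments of all orders.

*Proof.* By scaling, take $R=1$. In a unit cube of $L$, every cell splits at a rate bounded by the $\Lambda$-measure of the hyperplanes meeting a ball of radius $\sqrt d$. The number of cells at time $1$ is therefore dominated by a Yule process at time $1$, which has a geometric law.

If the $r$ processes make $M$ cuts in the cube, they create at most $M^k$ counted points there. Cover $B$ by $O((1+\operatorname{diam}B)^k)$ open unit cubes and apply Minkowski's inequality.

Given $L$, a translate of the typical Poisson cell can be realised inside the zero cell [12, Theorem 10.4.7]. That zero cell is $Z_0\cap L$, where $Z_0$ is the Poisson zero cell in $\mathbb R^d$. For a sufficiently small spherical cap $\kappa$, the hyperplanes separating $0$ from $R\kappa$ have measure $c_\kappa R$ with $c_\kappa>0$. Finitely many such caps cover the sphere, so $\operatorname{diam}Z_0$ has an exponential tail. ∎

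## 3. Proof of Theorem 1

**(a)** Let $N_s$ be the variable of Lemma 5 with $S=s$ fixed.

The joint law of finitely many independent mixing tessellations is mixing. For fixed $L$ and $B$, the mean ergodic theorem and Lemma 6 therefore give, as $R\to\infty$,
$$R^{-k}N(B;R,\dots,R)\overset D=R^{-k}N(RB;1,\dots,1)\longrightarrow c\,\gamma_L\operatorname{vol}_k(B)$$
in probability. Here
$$c=k!\,\chi_k(1,\dots,1)=k!\binom dk=\frac{d!}{(d-k)!}.$$

All times defining $N_s$ lie between $1/s-1$ and $1/s$. By monotonicity, $s^kN_s\to cX$ in probability as $s\downarrow0$. Lemma 7 shows that $\sup_s\mathbb E(s^kN_s)^p<\infty$ and $\mathbb EX^p<\infty$ for every $p\ge1$.

Substituting $s=yn^{-1/k}$ gives
$$n^{d/k}\,\mathbb P(N_{d,k}>n)=\int_0^{n^{1/k}}d\,y^{d-1}\,\mathbb P\big(s^kN_s>y^k\big)\,dy .$$
The probability in the integrand converges to $\mathbb P(cX>y^k)$ for almost every $y$. It is bounded by $\min(1,c'y^{-kp})$, where we choose $p>d/k$. By dominated convergence, the limit is
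$$\int_0^\infty d\,y^{d-1}\,\mathbb P(cX>y^k)\,dy=\mathbb E(cX)^{d/k}.$$

**(b)** Put $U_m=U_{m+1}=0$. Lemmas 5 and 6 give $\mathbb EN_{d,k}=k!\,\mathbb E\chi_k(T+U_1,\dots,T+U_r)$. From
$$\prod_{i=1}^r\frac1{1-x(T+U_i)}=\sum_{j\ge0}\frac{\chi_j(U)\,x^j}{(1-xT)^{r+j}}$$
and $r+k-1=d$, we obtain
$$\chi_k(T+U_1,\dots,T+U_r)=\sum_{j=0}^k\binom d{k-j}T^{k-j}\chi_j(U).$$
A beta integral gives $\binom dl\mathbb ET^l=d/(d-l)$ for $l<d$. Also $\mathbb E\chi_j(U)=b_j$, because $\int_0^1(1-xu)^{-1}du=-\log(1-x)/x$. This proves (b).

**(c)** Multiplying $\Lambda$ by a constant does not change the law of $N_{d,k}$. We may therefore identify $(L,\Lambda_L)$ with one fixed isotropic model in $\mathbb R^k$ for all $d$.

Stop process $i$ already at time $U_i$, for $i\le m-1$. Let $N'$ count the interior points of $Z$ lying on cuts of $k$ different stopped processes. In the coupling of Lemma 5, $N'\le N_{d,k}$.

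Given $Z$, the ratio $N'/\binom{m-1}k$ is a U-statistic of i.i.d. tessellations. By Lemma 6, its kernel has mean $k!\,2^{-k}X$. Hoeffding's strong law for U-statistics gives $(2/d)^kN'\to X$ almost surely. Also $\mathbb EN'\sim(d/2)^k$.

For fixed $j$ we have $b_j\sim(d/2)^j/j!$, so (b) gives $\mathbb EN_{d,k}\sim(d/2)^k$ as well. Thus $(2/d)^k(N_{d,k}-N')\to0$ in $L^1$, and (c) follows. ∎

## 4. Proof of Theorem 2

Normalise the planar isotropic measure so that $\Lambda([B])$ is the perimeter of the convex set $B$. The cell intensity is then $\pi$. Let $A$ be the area of the typical cell $Z$, so that $X=\pi A$. Fix $\theta>0$ and put $a=\theta^{-1/2}$. Formula (1) is equivalent to
$$\pi\big(\mathbb Ee^{i\theta A}-1\big)=-\frac{\theta}{2\pi}D(a).\tag{2}$$

We first expand the left side as a sum over convex polygons. We then recognise this sum as a regularised trace of the Dyson series for $e^{-2\pi iH_a}$.

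### Step 1. Expansion over convex polygons

Put $g(v)=e^{-|v|}$ on $\mathbb R^2$, take $\arg v\in[0,2\pi)$, and let
$$\sigma(v_1,\dots,v_n)=\tfrac12\sum_{i<j}\det(v_i,v_j).$$
Define $F_1=g$ and, for $n\geq2$,
$$F_n(v)=\int\mathbf 1\{\arg v_1<\dots<\arg v_n\}\,e^{i\theta\sigma(v_1,\dots,v_n)}\prod_{j=1}^ng(v_j)\;dv_1\cdots dv_{n-1},$$
where $v_n=v-v_1-\dots-v_{n-1}$. By symmetry,
$$|F_n|\le g^{*n}/n!\le(2\pi)^{n-1}/n!.\tag{3}$$
For almost every $(v_1,\dots,v_{n-1})$, the integrand is continuous in $v$ at $0$. It is dominated by $\prod_{j<n}g(v_j)$. Hence
$$F=\sum_{n\ge1}(i\theta)^nF_n$$
is bounded, integrable and continuous at $0$.

**Lemma 8.** $\pi(\mathbb Ee^{i\theta A}-1)=F(0)$.

*Proof.* Write $|B|$ for area. Let $\mathrm{cp}(\mathbf x)$ be the indicator that $x_1,\dots,x_n$ are distinct and are all extreme points of their convex hull. For every convex body $B$ and every $z\in\mathbb C$,
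$$e^{z|B|}-1=\sum_{n\ge1}\frac{z^n}{n!}\int_{B^n}\mathrm{cp}(\mathbf x)\,e^{z|\operatorname{conv}\mathbf x|}\,d\mathbf x .\tag{4}$$
For $z>0$, this follows by classifying a Poisson point process of intensity $z$ in $B$ by its set of extreme points. This is the idea behind the Efron–Buchta identities [13]. Both sides are entire in $z$, so (4) holds for all $z$.

A finite set containing $0$ lies in the zero cell exactly when no line meets its convex hull, up to a null event. For translation invariant $f\ge0$, Campbell's theorem therefore gives
$$\pi\,\mathbb E\int_{Z^n}f(\mathbf x)\,d\mathbf x=\int f(0,x_2,\dots,x_n)\,e^{-\operatorname{per}(\operatorname{conv}\{0,x_2,\dots,x_n\})}\,dx_2\cdots dx_n .\tag{5}$$

Up to translation, a convex $n$-gon corresponds to $n!$ tuples $(0,x_2,\dots,x_n)$. It also corresponds to exactly one sequence of counterclockwise edge vectors $v_1,\dots,v_n$ with sum zero and increasing arguments. The changes of variables between these descriptions are unimodular. The perimeter is $\sum|v_j|$ and the area is $\sigma(v_1,\dots,v_n)$. All of this includes the case $n=2$.

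Take $B=Z$ and $z=i\theta$ in (4). By (5), $\pi$ times the expectation of the $n$th term is $(i\theta)^nF_n(0)$. The same computation with absolute values, bounded as in (3), justifies exchanging sum and expectation. ∎

### Step 2. The Dyson series

On $L^2(\mathbb R)$, let $Q$ be multiplication by $x$, and put
$$P=-i\frac d{dx},\qquad H_0=\tfrac12(P^2+Q^2),\qquad V=(Q+ia)^{-2},\qquad H=H_a=H_0+V.$$
For $v=(v',v'')\in\mathbb R^2$, let $W(v)=\exp\big(i\sqrt\theta\,(v'Q+v''P)\big)$.

We use four standard facts about these Weyl operators (see [14]). Here $u_\varphi=(\cos\varphi,\sin\varphi)$, and $\|\cdot\|_{\mathcal S_p}$ is the Schatten norm.
$$W(u)W(v)=e^{-i\theta\det(u,v)/2}\,W(u+v),\tag{6}$$
$$e^{i\varphi H_0}W(\ell u_0)e^{-i\varphi H_0}=W(\ell u_\varphi),\tag{7}$$
$$\Big\|\int f(v)W(v)\,dv\Big\|_{\mathcal S_2}^2=\frac{2\pi}\theta\int|f|^2\qquad(f\in L^1\cap L^2),\tag{8}$$
$$\operatorname{Tr}\big(e^{-\varepsilon H_0}W(v)\big)=\frac{\exp\big(-\frac\theta4|v|^2\coth\frac\varepsilon2\big)}{2\sinh\frac\varepsilon2}\qquad(\varepsilon>0).\tag{9}$$
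Operator integrals are taken in the strong sense.

**Lemma 9.** The operator $K=-I-e^{-2\pi iH}$ is Hilbert–Schmidt, and
$$\lim_{\varepsilon\downarrow0}\operatorname{Tr}(e^{-\varepsilon H_0}K)=\frac{2\pi}\theta F(0).$$

*Proof.* Since $a\sqrt\theta=1$,
$$\int_0^\infty\ell e^{-\ell}\,W(\ell u_0)\,d\ell=(1-i\sqrt\theta\,Q)^{-2}=-\theta^{-1}V.$$
Put $V_\varphi=e^{i\varphi H_0}Ve^{-i\varphi H_0}$. By (7),
$$-iV_\varphi=i\theta\int_0^\infty e^{-\ell}\,W(\ell u_\varphi)\,\ell\,d\ell .$$

The operator $V$ is bounded and $e^{2\pi iH_0}=-I$. The Dyson series therefore converges in norm and gives
$$K=e^{2\pi iH_0}e^{-2\pi iH}-I=\sum_{n\ge1}\ \int\limits_{0<\varphi_1<\dots<\varphi_n<2\pi}(-iV_{\varphi_n})\cdots(-iV_{\varphi_1})\,d\boldsymbol\varphi .$$
Set $v_j=\ell_ju_{\varphi_j}$, so that $dv_j=\ell_j\,d\ell_j\,d\varphi_j$. By (6),
$$W(v_n)\cdots W(v_1)=e^{i\theta\sigma(v_1,\dots,v_n)}\,W(v_1+\dots+v_n).$$
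Consequently $K=\int F(v)W(v)\,dv$, which is Hilbert–Schmidt by (8).

The Gaussian in (9) has integral $2\pi/(\theta\cosh\frac\varepsilon2)$ and concentrates at $0$ as $\varepsilon\downarrow0$. Since $F$ is bounded and continuous at $0$, the limit follows. ∎

### Step 3. The eigenvalues

**Lemma 10.** The spectrum of $H$ consists of eigenvalues which, counted with algebraic multiplicity, can be listed as $E_n=n+\frac12+O(n^{-5/4})$, $n\ge0$.

*Proof.* Let $e_n$ be the real normalised Hermite functions and $\lambda_n=n+\frac12$. Then
$$e_n''=(x^2-2\lambda_n)e_n,\qquad \|xe_n\|^2=\|e_n'\|^2=\lambda_n.$$
Put $\rho(x)=(x+ia)^{-1}$, so that $V=\rho^2$. Implied constants may depend on $a$.

*A weighted bound.* We have $\big(e_n'^2+(2\lambda_n-x^2)e_n^2\big)'=-2xe_n^2$. Multiply by $\arctan x$ and integrate by parts:
$$\int\frac{e_n'^2+(2\lambda_n-x^2)e_n^2}{1+x^2}\,dx=2\int x\arctan(x)\,e_n^2\,dx\le\pi\sqrt{\lambda_n}.$$
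Thus $2\lambda_n\int e_n^2/(1+x^2)\,dx\le1+\pi\sqrt{\lambda_n}$, and so
$$\|\rho e_n\|=O(n^{-1/4}).\tag{10}$$

*Localisation.* Let $\Omega=\{\zeta\in\mathbb C:|\zeta-\lambda_n|\ge\frac14\text{ for all }n\}$. On $\Omega$, the sum $\sum_n|\lambda_n-\zeta|^{-2}$ is bounded. Since $\|Ve_n\|\to0$ by (10),
$$\|V(H_0-\zeta)^{-1}\|^2\le\sum_n\frac{\|Ve_n\|^2}{|\lambda_n-\zeta|^2}\longrightarrow0\qquad(\zeta\in\Omega,\ |\zeta|\to\infty).$$
Choose an integer $n_0$ such that this norm is at most $\frac12$ for $\zeta\in\Omega$ with $|\zeta|\ge n_0$. All such $\zeta$ lie in the resolvent set of $H_0+\kappa V$ for $0\le\kappa\le1$, and the resolvents are compact.

The Riesz projections for the circles $|\zeta|=n_0$ and $|\zeta-\lambda_n|=\frac14$, $n\ge n_0$, are continuous in $\kappa$. Their ranks are therefore constant. Hence $H$ has $n_0$ eigenvalues in $|\zeta|<n_0$, one simple eigenvalue $E_n$ in each disc $|\zeta-\lambda_n|<\frac14$ with $n\ge n_0$, and no others.

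Let $\Pi_n$ be the Riesz projection of $E_n$, and let $\Pi_n^0$ be the orthogonal projection onto $e_n$. The same resolvent estimate gives $\|\Pi_n-\Pi_n^0\|\to0$.

*An approximate eigenfunction.* Put $\psi_n=e_n+\rho e_n'/(2\lambda_n)$. This is a Schwartz function, and $\|\psi_n-e_n\|\to0$. Using $\rho'=-\rho^2$ and the equation for $e_n$, we find
$$(H-\lambda_n)e_n=\rho^2e_n,\qquad (H-\lambda_n)(\rho e_n')=(x^2\rho^2-x\rho-2\lambda_n\rho^2)\,e_n .$$
Since $x\rho-1=-ia\rho$, it follows that
$$(H-\lambda_n)\psi_n=-\frac{ia}{2\lambda_n}\,x\rho^2e_n .$$
By $|x\rho|\le1$ and (10), this has norm $O(n^{-5/4})$. Finally,
$$(E_n-\lambda_n)\Pi_n\psi_n=\Pi_n(H-\lambda_n)\psi_n,$$
where $\|\Pi_n\|\to1$ and $\|\Pi_n\psi_n\|\to1$. ∎

### Step 4. Evaluating the trace

The $n$th term of the Dyson series for $e^{-\varepsilon H}$ is, up to sign, an integral of
$$e^{-t_0H_0}Ve^{-t_1H_0}\cdots Ve^{-t_nH_0},\qquad t_0+\dots+t_n=\varepsilon,$$
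over a simplex of volume $\varepsilon^n/n!$. Hölder's inequality for Schatten norms, with exponents $p\varepsilon/t_j$, bounds the $\mathcal S_p$-norm of this product by $\|V\|^n\|e^{-\varepsilon H_0}\|_{\mathcal S_p}$. Therefore
$$\|e^{-\varepsilon H}-e^{-\varepsilon H_0}\|_{\mathcal S_p}\le\big(e^{\varepsilon\|V\|}-1\big)\|e^{-\varepsilon H_0}\|_{\mathcal S_p}.$$
For $p=1$, this shows that $e^{-\varepsilon H}$ is trace class. For $p=2$, the right side is $O(\varepsilon^{1/2})$. Since $K$ is Hilbert–Schmidt, Lemma 9 gives
$$\lim_{\varepsilon\downarrow0}\operatorname{Tr}(e^{-\varepsilon H}K)=\frac{2\pi}\theta F(0).\tag{11}$$

The trace class operator $e^{-\varepsilon H}K$ commutes with the resolvent of $H$. Each of its generalised eigenspaces for a nonzero eigenvalue is thus finite-dimensional and invariant under that resolvent. It is therefore spanned by generalised eigenvectors of $H$.

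Conversely, on the generalised eigenspace of $H$ for an eigenvalue $E$, the only eigenvalue of $e^{-\varepsilon H}K$ is $-e^{-\varepsilon E}(1+e^{-2\pi iE})$.

By Lidskii's theorem [15], the trace is the sum of the eigenvalues with algebraic multiplicity:
$$\operatorname{Tr}(e^{-\varepsilon H}K)=-\sum_ne^{-\varepsilon E_n}\big(1+e^{-2\pi iE_n}\big).$$
By Lemma 10, $1+e^{-2\pi iE_n}=O(n^{-5/4})$ and $\operatorname{Re}E_n$ is bounded below. So the right side tends to $-D(a)$ as $\varepsilon\downarrow0$. Together with (11) and Lemma 8, this proves (2). Taking $\theta=\pi\xi$ gives (1). ∎

## 5. Proof of Corollary 3

The limit law follows from Theorems 1(c) and 2. The mean $6$ and the infinite variance follow from Theorem 1(b) and (a). By (a), $C_{3,2}=6^{3/2}\,\mathbb EX^{3/2}$.

**The isotropic constant.** For $x\ge0$,
$$x^{3/2}=\frac3{2\sqrt{2\pi}}\int_0^\infty(1-\cos\xi x)\,\xi^{-5/2}\,d\xi .$$
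Take expectations, insert (1), and substitute $a=(\pi\xi)^{-1/2}$. This gives
$$\mathbb EX^{3/2}=\frac3{2\sqrt2\,\pi}\int_0^\infty\operatorname{Re}D(a)\,da ,$$
and hence the stated constant.

**The axis-parallel constant.** Here $Z$ is a rectangle with independent exponential sides. Thus $X$ is a product of two independent standard exponential variables, and
$$\mathbb EX^{3/2}=\Gamma(5/2)^2=\frac{9\pi}{16}<1.77 .$$

**Comparison.** Return to the isotropic case. Comparing the coefficients of $z^2$ and $z^3$ in (4), and applying (5), gives $\pi\,\mathbb EA^n=g^{*n}(0)$ for $n=2,3$. The Fourier transform of $g$ is $2\pi(1+|\omega|^2)^{-3/2}$, so $g^{*n}(0)=(2\pi)^{n-1}/(3n-2)$. We recover the classical values [6]
$$\mathbb EX^2=\frac{\pi^2}2,\qquad \mathbb EX^3=\frac{4\pi^4}7 .$$
Hölder's inequality gives $\mathbb E[X(X+3)]\le(\mathbb EX^{3/2})^{2/3}\,(\mathbb E(X+3)^3)^{1/3}$. Hence
$$\big(\mathbb EX^{3/2}\big)^2\ge\frac{(\pi^2/2+3)^3}{4\pi^4/7+9\pi^2/2+54}>3.24 .$$
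So $\mathbb EX^{3/2}>1.8$, and the isotropic constant is strictly larger. ∎

## 6. Proof of Proposition 4

For $k=1$, the processes in Lemma 5 are Poisson point processes on a line, and $X$ is standard exponential. Given $X$ and the times, the count is Poisson with mean $X\sum_i\tau_i$. Integrating out $X$ gives
$$\mathbb P(N_{d,1}=n)=\mathbb E\,\frac{(M-1)^n}{M^{n+1}},\qquad M=1+\sum_i\tau_i=\frac dS-(d-1)+\sum_{i=1}^{d-2}U_i .$$
This is the formula of [2, 3], and of [1] when $d=3$.

The variable $d/S$ has density $d^{d+1}x^{-d-1}\mathbf 1\{x>d\}$. The $(d-2)$-fold antiderivative of this density is, for $x>d$,
$$\frac{d^{d+1}}{(d-3)!}\int_d^x(x-u)^{d-3}u^{-d-1}\,du .$$
The substitution $u=x/(1+w)$ shows that this equals $G_d(x)$. Convolution with the uniform density on $(0,1)$ is the backward difference of an antiderivative. So the alternating sum in Proposition 4 is the density of $M$, which proves the formula.

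The $j$th term of the integrand vanishes for $y\le j+1$. For $y>j+1$ it is a rational function over $\mathbb Q$, with poles only at $0$ and $-(d-1-j)$. By partial fractions, its integral up to $R$ is the sum of:

- a polynomial in $R$ without constant term;
- a multiple of $\log R$;
- a rational linear combination of $1$, $\log(j+1)$ and $\log d$;
- a term that is $o(1)$ as $R\to\infty$.

The full integral converges, so the divergent terms cancel in the sum over $j$. This proves the last assertion. ∎

For $d=3$ and $n=0$, the formula gives $\frac{189}8\log3-26\log2-\frac{15}2$, in agreement with [1].

## References

1. C. Thäle, V. Weiß, W. Nagel, *Spatial STIT tessellations: distributional results for I-segments*, Adv. Appl. Probab. 44 (2012); arXiv:1108.1739.
2. N. L. Nguyen, C. Thäle, *Birth-time distributions of weighted polytopes in STIT tessellations*, arXiv:1209.0423.
3. W. Nagel, N. L. Nguyen, C. Thäle, V. Weiß, *A Mecke-type formula and Markov properties for STIT tessellation processes*, ALEA 14 (2017), 691–718; arXiv:1612.03078.
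4. D. Hug, C. Thäle, *Lengths and incidences in Poisson hypersphere and spherical splitting tessellations*, arXiv:2609.07725.
5. C. Thäle, V. Weiß, *New mean values for homogeneous spatial tessellations that are stable under iteration*, Image Anal. Stereol. 29 (2010), 143–157.
6. R. E. Miles, *Random polygons determined by random lines in a plane*, Proc. Natl. Acad. Sci. USA 52 (1964).
7. I. N. Kovalenko, *On certain random polygons of large areas*, J. Appl. Math. Stochastic Anal. 11 (1998), 369–376.
8. P. Calka, *Precise formulae for the distributions of the principal geometric characteristics of the typical cells of a two-dimensional Poisson–Voronoi tessellation and a Poisson line process*, Adv. Appl. Probab. 35 (2003).
9. A. Kanel-Belov, M. Golafshan, S. Malev, R. Yavich, *On the distribution function of area and perimeter for planar Poisson line process*, arXiv:2205.05151.
10. F. Ballani, D. Stoyan, *The distributions of convex body functionals of the Poisson polyhedron*, arXiv:2609.12514.
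11. R. Lachièze-Rey, *Mixing properties for STIT tessellations*, Adv. Appl. Probab. 43 (2011); arXiv:0905.1145.
12. R. Schneider, W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
13. C. Buchta, *An identity relating moments of functionals of convex hulls*, Discrete Comput. Geom. 33 (2005).
14. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
15. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
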